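\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle_N}
\allowdisplaybreaks

\title{A short derivation of motion by mean curvature from \\
Glauber-Kawasaki dynamics with speed change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Funaki, van Meurs, Sethuraman and Tsunoda proved that a gradient Kawasaki dynamics with speed change, perturbed by a fast bistable Glauber dynamics, separates into two phases whose interface moves by mean curvature. We give a short, self-contained proof of their theorem. Block averages of the configuration are compared with the discretized Allen-Cahn equation in an $H^{-1}$ norm. This requires only a one-block estimate, which we obtain by expanding a square. The limit of the discretized equation then follows from one explicit supersolution.

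The proof uses no Boltzmann-Gibbs principle, spectral gap, equivalence of ensembles or regularity estimate for the hydrodynamic equation. It allows the Glauber rate $K$ to be as large as $\delta \log N$. A brief supplement extends the theorem to $K \le N^\gamma$ for small $\gamma>0$.
\end{abstract}

\section{Introduction}
\label{s:intro}

Consider particles on the discrete torus $\T_N^d = (\Z/N\Z)^d$, at most one per site, evolving according to the generator
\begin{equation} \label{LN}
  L_N = N^2 L_K + K L_G, \qquad K = K(N) \ge 1.
\end{equation}
Here $L_K$ exchanges the contents of neighboring sites and $L_G$ creates and removes particles, both at rates that depend on the nearby configuration. For bounded $K$, the particle density on the continuous torus $\T^d$ is governed by an equation of the form
\begin{equation} \label{RD}
  \partial_t u = \De P(u) + K f(u).
\end{equation}
Suppose that $f$ has two equally stable zeros $\a_1 < \a_2$ and that $K \to \infty$. Then the density settles at these two values. The hypersurface $\Ga_t$ between the two phases moves with normal velocity
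\begin{equation} \label{MCF}
  V = \lambda_0 \kappa, \qquad
  \lambda_0 := \frac{\int_{\a_1}^{\a_2} P'(\a) \sqrt{W(\a)} \, d\a}{\int_{\a_1}^{\a_2} \sqrt{W(\a)} \, d\a}, \qquad
  W(\a) := \int_\a^{\a_2} f P',
\end{equation}
where $\kappa$ is the sum of the principal curvatures. Funaki, van Meurs, Sethuraman and Tsunoda \cite{FvMST} derived \eqref{MCF} directly from the particle system, for $K \le \delta (\log N)^{\sigma/2}$ with some $\sigma \in (0,1)$. Our aim is to prove their theorem by elementary means.

For constant exchange rates the result goes back to \cite{KS,Bon}; see also \cite{FT}. The analogue for zero-range dynamics is in \cite{EFHPS}. Two works treat speed change and are therefore closest to ours.

The first is \cite{FvMST} itself. It applies Yau's relative entropy method \cite{Y} together with a quantitative Boltzmann-Gibbs principle. That principle rests on the Feynman-Kac formula, an eigenvalue perturbation bound, the spectral gap of the exclusion process and a second order equivalence of ensembles. The coefficients to which it is applied are controlled by the discrete Nash and Schauder estimates of \cite{FS}. The sharp interface limit of the discretized equation is taken from \cite{EFHPS}, which builds on \cite{EFHPS2}.

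The second is \cite{F}, where Funaki removes the gradient condition and reaches $K \le \delta \log N$. It also uses relative entropy and Schauder estimates, and in addition the quantitative homogenization of \cite{FGW}.

We use none of these results. Our inputs are textbook inequalities and the regularity of classical solutions of \eqref{MCF}, each stated where it is needed.

\subsection{The Glauber-Kawasaki dynamics}
\label{s:intro:GK}

The model and the labels of the assumptions are those of \cite{FvMST}. Let $\mathcal X_N = \{0,1\}^{\T_N^d}$. A bond is an unordered pair $b = \{x,y\}$ of neighboring sites. We write $\eta^b$ for $\eta \in \mathcal X_N$ with the two values on $b$ exchanged, and $\eta^x$ for $\eta$ with the value at $x$ flipped. Translations act by $(\tau_x \eta)_y = \eta_{x+y}$ and $\tau_x F(\eta) = F(\tau_x \eta)$. The two parts of \eqref{LN} are
\[
  L_K F(\eta) = \sum_b c_b(\eta) \{ F(\eta^b) - F(\eta) \}, \qquad
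  L_G F(\eta) = \sum_x c_x(\eta) \{ F(\eta^x) - F(\eta) \}.
\]
A function on $\{0,1\}^{\Z^d}$ is local if it depends on finitely many sites. For large $N$ it is also a function on $\mathcal X_N$. For a local function $h$ we define the polynomial
\[
  \tilde h(\a) := E^{\nu_\a}[h], \qquad \a \in [0,1],
\]
where $\nu_\a$ is the Bernoulli product measure of density $\a$. The flip rates are $c_x = \tau_x c$ for a local function $c \ge 0$. With $e_1, \dots, e_d$ the coordinate vectors, the exchange rates satisfy:
\begin{itemize}
\item[(1)--(3)] $c_{\{x,x+e_i\}} = \tau_x c_{\{0,e_i\}}$, and each $c_{\{0,e_i\}}$ is local and strictly positive. In particular, $c_b \ge c_*$ for a constant $c_* > 0$.
\item[(4)] $c_b(\eta^b) = c_b(\eta)$.
\item[(5)] $c_{\{0,e_i\}}(\eta) (\eta_0 - \eta_{e_i}) = h_i - \tau_{e_i} h_i$ for some local functions $h_1, \dots, h_d$.
\item[(6)] $\tilde h_1 = \dots = \tilde h_d =: P$.
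\end{itemize}
We put $h_0 := (1 - 2\eta_0) c$ and $f := \tilde h_0$, and assume:
\begin{itemize}
\item[(BS)] The zeros of $f$ in $[0,1]$ are $\a_1, \a_*, \a_2$, with $0 < \a_1 < \a_* < \a_2 < 1$. Moreover $f'(\a_1) < 0$, $f'(\a_*) > 0$, $f'(\a_2) < 0$ and $\int_{\a_1}^{\a_2} f P' = 0$.
\end{itemize}

The assumptions imply
\begin{equation} \label{Ppos}
  P' \ge c_* \quad \text{on } [0,1].
\end{equation}
This is a consequence of the Green-Kubo formula of \cite{FHU}, and can be checked as follows. Multiply (5) by $\sum_z z_i (\eta_z - \a)$, with $z$ running over a large box, and integrate against $\nu_\a$. By (4), only $z = e_i$ contributes on the left, which gives $-E^{\nu_\a}[c_{\{0,e_i\}} (1-\eta_0) \eta_{e_i}] \le -c_* \a(1-\a)$. On the right, summation by parts gives $-\sum_z \operatorname{Cov}(h_i, \eta_z) = -\a(1-\a) P'(\a)$.

We extend $P$ and $f$ to $C^1$ functions on $\R$ that are affine on each side of $[0,1]$. Both are then globally Lipschitz, and $P' \ge c_*$ everywhere.

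\subsection{Main result: the hydrodynamic limit}
\label{s:intro:main}

Let $\eta^N(t)$ be the process generated by $L_N$, let $\mu_t^N$ be its law, and let $\E$ be the corresponding expectation. Its empirical measure is
\[
  \a^N(t) := N^{-d} \sum_{x \in \T_N^d} \eta_x^N(t) \, \delta_{x/N}.
\]
Given $u_0 : \T^d \to (0,1)$, let $\nu_0^N$ be the product measure on $\mathcal X_N$ with means $u_0(x/N)$. Write $H(\mu | \nu) = \sum_\eta \mu(\eta) \log (\mu(\eta)/\nu(\eta))$. The initial data satisfy:
\begin{itemize}
\item[(IC1)] $\Ga_0 \subset \T^d$ is a closed $C^{5+\vartheta}$ hypersurface, where $\vartheta \in (0,1)$.
\item[(IC2)] $u_0 \in C^5(\T^d)$ takes values in $(0,1)$, $\Ga_0 = \{ u_0 = \a_* \}$, and the normal derivative of $u_0$ vanishes nowhere on $\Ga_0$. Moreover, $H(\mu_0^N | \nu_0^N) = O(N^{d - \epsilon_0})$ for some $\epsilon_0 > 0$.
\end{itemize}
Let $\Ga_t$ be the solution of \eqref{MCF} starting from $\Ga_0$, and fix $T>0$ such that it is smooth for $0 < t \le T$. Let $\chi_{\Ga_t}$ equal $\a_2$ on the side of $\Ga_t$ that evolves from $\{u_0 > \a_*\}$, and $\a_1$ elsewhere.

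\begin{thm}[Hydrodynamic limit] \label{thm:main}
Let $d \ge 2$ and assume {\rm (1)--(6)}, {\rm (BS)}, {\rm (IC1)} and {\rm (IC2)}. There exists $\delta > 0$ with the following property. If $K \to \infty$ and $K \le \delta \log N$, then for every $t \in (0,T]$ and $\phi \in C^\infty(\T^d)$,
\begin{equation} \label{limit}
  \langle \a^N(t), \phi \rangle \longrightarrow \int_{\T^d} \chi_{\Ga_t} \phi \, dv
  \quad \text{in probability as } N \to \infty.
\end{equation}
\end{thm}

Since $(\log N)^{\sigma/2} \le \log N$, this contains the main theorem of \cite{FvMST}. The hypotheses (1)--(6), (BS), (IC1) and (IC2) are in force from now on. We take $N$ large, and $C$ denotes constants that do not depend on $N$ or $K$.

\subsection{Proof outline for the hydrodynamic limit}
\label{s:intro:outline}

\subsubsection{Reduction to three statements}

For functions on $\T_N^d$ we use the inner product $\ip{u}{u'} := N^{-d} \sum_x u(x) u'(x)$, its norm $\| \cdot \|$, and the operators
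\[
  \De_i^N u(x) := N^2 \{ u(x+e_i) + u(x-e_i) - 2u(x) \}, \qquad
  \De^N := \sum_{i=1}^d \De_i^N, \qquad
  G := (K - \De^N)^{-1}.
\]
The $-\De_i^N$ are symmetric and non-negative, and they commute. Therefore
\begin{equation} \label{G}
  0 \le KG \le I, \qquad 0 \le -\De_i^N G \le I, \qquad \De^N G = KG - I.
\end{equation}
Let $\ell := \lfloor \sqrt N \rfloor$ and $\La := \{0, \dots, \ell-1\}^d$. For $\eta \in \mathcal X_N$ and $u : \T_N^d \to \R$, define
\[
  \rho(x) := \ell^{-d} \sum_{y \in \La} \eta_{x+y}, \qquad
  w := \rho - u, \qquad
  \Phi(\eta, u) := \ip{w}{Gw}.
\]
Thus $\Phi$ is the squared $H^{-1}$ distance between the block averages of $\eta$ and $u$. We compare the process with the solution $u^N$ of
\begin{equation} \label{uN}
  \mathcal L^N u^N := \partial_t u^N - \De^N P(u^N) - K f(u^N) = 0, \qquad u^N(0,x) = u_0(x/N).
\end{equation}
This is a globally Lipschitz system of ordinary differential equations. Put $\Phi(t) := \Phi(\eta^N(t), u^N(t))$ and $\epsilon_1 := \frac12 \min\{ \epsilon_0, 1 \}$.

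\begin{thm}[$H^{-1}$ estimate] \label{thm:H}
There are constants $C, C_1$ such that
\[
  \E[\Phi(t)] \le C \sqrt K \, e^{C_1 K t} N^{-\epsilon_1} \quad \text{for all } t \in [0,T].
\]
\end{thm}

The errors in the proof of Theorem \ref{thm:H} have the form
\begin{equation} \label{rh}
  r_h(x) := \ell^{-d} \sum_{y \in \La} \tau_{x+y} h(\eta) - \tilde h(\rho(x)),
\end{equation}
where $h$ is a local function. They are handled by the second statement.

\begin{thm}[One-block estimate] \label{thm:1B}
For every local function $h$ there is a constant $C$ such that, for any initial distribution,
\[
  \E \int_0^T \| r_h \|^2 \, dt \le C \Big( \ell^{-d} + \frac{\ell \sqrt K}{N} \Big).
\]
\end{thm}

The third statement is deterministic. Allowing a bounded forcing term costs nothing here, and will be useful in Section \ref{s:power}.

\begin{thm}[Sharp interface limit] \label{thm:SI}
Let $K \to \infty$ with $K \le N^{2/3}$. Let $u : [0,T] \times \T_N^d \to \R$ be Lipschitz in time, with $u(0,x) = u_0(x/N)$ and $|\mathcal L^N u| \le 1$ for almost every time. Then for each $t \in (0,T]$, uniformly over all such $u$,
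\[
  N^{-d} \sum_x | u(t,x) - \chi_{\Ga_t}(x/N) | \longrightarrow 0 \quad \text{as } N \to \infty.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi^N(x) = \phi(x/N)$. Then $|\ip{\eta - \rho}{\phi^N}| \le C \ell / N$, and the Cauchy-Schwarz inequality gives
\[
  \ip{w}{\phi^N}^2 \le \Phi \, \ip{\phi^N}{(K - \De^N) \phi^N} \le C K \Phi.
\]
The Riemann sums of $\chi_{\Ga_t} \phi$ converge to its integral. Hence, with a deterministic $o(1)$,
\begin{equation} \label{split}
  \Big| \langle \a^N(t), \phi \rangle - \int_{\T^d} \chi_{\Ga_t} \phi \, dv \Big|
  \le C \sqrt{K \Phi(t)} + \frac{C}{N^d} \sum_x | u^N(t,x) - \chi_{\Ga_t}(x/N) | + o(1).
\end{equation}
Take $\delta = \epsilon_1 / (2 C_1 T)$. Theorem \ref{thm:H} yields $\E[K \Phi(t)] \le C K^{3/2} N^{-\epsilon_1/2} \to 0$. The second term vanishes by Theorem \ref{thm:SI}.
\end{proof}

\subsubsection{Origin of the ideas}

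Theorem \ref{thm:H} is an instance of the $H^{-1}$ method of Chang and Yau \cite{CY}. It is known that this method needs only a one-block estimate; see for instance \cite{J}. The $H^{-1}$ distance for coarse-grained variables is also central to the two-scale approach \cite{GOVW,DMOW}. Here we add the mass $K$ to the resolvent, so that the reaction term costs only a factor $e^{C_1 K t}$.

The proof of Theorem \ref{thm:1B} starts from the entropy production bound of Guo, Papanicolaou and Varadhan \cite{GPV}. This bound says that the averaged law of the process is nearly exchangeable on blocks. We conclude by the second moment computation familiar from de Finetti's theorem (cf.\ \cite{DF}).

Theorem \ref{thm:SI} is a variant of the sharp interface limit in \cite{EFHPS}, without the estimate on the thickness of the interface. The corrector that produces $\lambda_0$ is the one found in \cite{EFHPS2}. Those papers follow \cite{Chen,AHM} in treating generation and propagation of the interface with separate barriers. We cover both stages with one barrier, by adding a decaying perturbation of the kind introduced by Fife and McLeod \cite{FM}.

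\subsection{Discussion}
\label{s:intro:disc}

\paragraph{On what is bypassed.} No derivative of $u^N$ is estimated anywhere below. This is why the results of \cite{FS}, and with them the exponent $\sigma$, disappear. On the other hand, we do not recover the relative entropy bound or the Boltzmann-Gibbs principle of \cite{FvMST}, which have other uses. Our argument also needs the gradient condition (5), so it does not cover the models of \cite{F}.

\paragraph{On the growth of $K$.} Power-law growth of $K$ is allowed in \cite{KS,Bon}, where the exchange rates are constant. Its extension to speed change is posed as a problem in \cite[Section 1.4]{FvMST}. Theorem \ref{thm:power} provides this extension, using a feedback term of the type employed in continuous data assimilation \cite{AOT}. It is not needed for Theorem \ref{thm:main}.

\paragraph{Organization of the paper.} Sections \ref{s:H}, \ref{s:1B} and \ref{s:SI} contain the proofs of Theorems \ref{thm:H}, \ref{thm:1B} and \ref{thm:SI}. Section \ref{s:power} treats power-law growth of $K$.

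\section{Proof of Theorem \ref{thm:H}}
\label{s:H}

We bound $\Phi$ at time zero, compute its drift, and apply Gronwall's lemma.

\subsection{Bound at the initial time}

\begin{lem} \label{l:init}
$\E[\Phi(0)] \le C N^{-\epsilon_1}$.
\end{lem}

\begin{proof}
Let $X(\eta) := N^{-d} \sum_x |\rho(x) - u_0(x/N)|$. At time zero $|w| \le 1$, so $\Phi(0) \le \|w\|^2 \le X$. Under $\nu := \nu_0^N$, the variable $\rho(x)$ has variance at most $\ell^{-d}$, and its mean is within $C\ell/N$ of $u_0(x/N)$. Thus $E^\nu[X] \le C N^{-1/2}$.

Flipping one site changes $X$ by at most $N^{-d}$. The bounded differences inequality \cite[Section 6.1]{BLM} states that a function $X$ of independent variables which varies by at most $\delta_x$ in the $x$-th variable satisfies $\log E[e^{\lambda (X - E[X])}] \le \frac{\lambda^2}{8} \sum_x \delta_x^2$. Combining it with the entropy inequality $E^\mu[F] \le H(\mu|\nu) + \log E^\nu[e^F]$, we get for every $\lambda > 0$
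\[
  E^{\mu_0^N}[X] \le E^\nu[X] + \frac{H(\mu_0^N | \nu)}{\lambda} + \frac{\lambda}{8 N^d}.
\]
Choose $\lambda = N^{d - \epsilon_0/2}$ and use (IC2).
\end{proof}

\subsection{Time derivative of the $H^{-1}$ distance}

We abbreviate $r_i := r_{h_i}$ for $0 \le i \le d$. In the next lemma $L_N$ acts on the variable $\eta$.

\begin{lem} \label{l:drift}
There are constants $C_1, C_2 > 0$ such that for all $\eta \in \mathcal X_N$ and $u : \T_N^d \to \R$,
\[
  L_N \Phi - 2 \ip{Gw}{\De^N P(u) + K f(u)}
  \le - c_* \|w\|^2 + C_1 K^2 \|Gw\|^2 + \mathcal R(\eta),
\]
where $\mathcal R := C_2 \big( \ell^{-d} + \sum_{i=0}^d \|r_i\|^2 \big)$.
\end{lem}

\begin{proof}
By (5), $L_K \eta_x = \sum_{i=1}^d (\tau_{x+e_i} h_i + \tau_{x-e_i} h_i - 2 \tau_x h_i)$. Also $L_G \eta_x = \tau_x h_0$. Averaging over a block and using (6), we find
\begin{equation} \label{Lrho}
  L_N \rho = \De^N P(\rho) + K f(\rho) + \sum_{i=1}^d \De_i^N r_i + K r_0.
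\end{equation}
Since $\Phi$ is quadratic in $\rho$,
\[
  L_N \Phi = 2 \ip{Gw}{L_N \rho} + Q.
\]
Here $Q$ is the sum, over all transitions, of the rate times $\ip{\xi}{G\xi}$, where $\xi$ is the increment of $\rho$ in that transition.

We first bound $Q$. Let $\psi_x(y) := \ell^{-d} {\bf 1}_{\{x - y \in \La\}}$, so that $\|\psi_x\|^2 = (N\ell)^{-d}$. A flip at $x$ has $\xi = \pm \psi_x$. An exchange on $\{x, x+e_i\}$ has $\xi = 0$ or $\xi = \pm(\psi_{x+e_i} - \psi_x)$. By \eqref{G},
\begin{gather*}
  K \ip{\psi_x}{G \psi_x} \le \|\psi_x\|^2, \\
  N^2 \ip{\psi_{x+e_i} - \psi_x}{G (\psi_{x+e_i} - \psi_x)} = \ip{\psi_x}{-\De_i^N G \psi_x} \le \|\psi_x\|^2.
\end{gather*}
There are $(d+1)N^d$ transitions, and $c_b$ and $c_x$ are bounded. Hence $Q \le C \ell^{-d}$.

Next we treat the terms of \eqref{Lrho}. Using \eqref{G}, $P' \ge c_*$ and the Lipschitz continuity of $P$ and $f$, we have
\begin{align*}
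  \ip{Gw}{\De^N (P(\rho) - P(u))} &= \ip{KGw - w}{P(\rho) - P(u)} \\
  &\le - c_* \|w\|^2 + C K \|Gw\| \|w\|, \\
  \ip{Gw}{K (f(\rho) - f(u))} &\le C K \|Gw\| \|w\|, \\
  \Big\langle Gw, \sum_{i=1}^d \De_i^N r_i + K r_0 \Big\rangle_N &\le \|w\| \sum_{i=0}^d \|r_i\|.
\end{align*}
Add twice these bounds to the bound on $Q$ and apply Young's inequality.
\end{proof}

\subsection{Application of the one-block estimate}

Since $\ell = \lfloor \sqrt N \rfloor$, Lemma \ref{l:init} and Theorem \ref{thm:1B} give
\begin{equation} \label{errors}
  \E \Big[ \Phi(0) + \int_0^T \mathcal R(\eta^N(t)) \, dt \Big] \le C \sqrt K N^{-\epsilon_1}.
\end{equation}
By \eqref{G}, $K^2 \|Gw\|^2 \le K \Phi$. Therefore \eqref{uN} and Lemma \ref{l:drift} yield
\[
  \frac{d}{dt} \E[\Phi(t)] = \E \big[ L_N \Phi - 2 \ip{Gw}{\partial_t u^N} \big] \le C_1 K \, \E[\Phi(t)] + \E[\mathcal R(\eta^N(t))].
\]
Theorem \ref{thm:H} follows from Gronwall's lemma and \eqref{errors}. \qed

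\section{Proof of the one-block estimate}
\label{s:1B}

Let $\bar\mu$ be the law of the process averaged over space and time, that is,
\[
  E^{\bar\mu}[F] := \frac{1}{T N^d} \sum_x \int_0^T E^{\mu_t^N}[\tau_x F] \, dt.
\]

\subsection{Key lemma}

\begin{lem}[Approximate exchangeability] \label{l:exch}
For any initial distribution, any bond $b$ and any $F : \mathcal X_N \to [-1,1]$,
\[
  \big| E^{\bar\mu}[F(\eta^b) - F(\eta)] \big| \le C \sqrt K / N.
\]
\end{lem}

\begin{proof}
The left-hand side is continuous in $\mu_0^N$, so we may assume that $\mu_0^N$ has full support. Then so does $\mu_t := \mu_t^N$. The function $\mathcal S(t) := \sum_\eta \mu_t(\eta) \log \mu_t(\eta)$ takes values in $[-N^d \log 2, 0]$, and its derivative is $E^{\mu_t}[L_N \log \mu_t]$.

Write $\mu^b(\eta) := \mu(\eta^b)$ and $\|\mu\|_1 := \sum_\eta |\mu(\eta)|$. By (4), the contribution of a bond $b$ to $E^{\mu_t}[L_K \log \mu_t]$ is
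\[
  - \frac12 \sum_\eta c_b \, (\mu_t^b - \mu_t)(\log \mu_t^b - \log \mu_t)
  \le - \frac{c_*}{2} \big\{ H(\mu_t^b | \mu_t) + H(\mu_t | \mu_t^b) \big\}
  \le - \frac{c_*}{2} \| \mu_t^b - \mu_t \|_1^2.
\]
The last step is Pinsker's inequality $H(\mu|\nu) \ge \frac12 \|\mu - \nu\|_1^2$. Since $\log y \le y$, the contribution of a site $x$ to $E^{\mu_t}[L_G \log \mu_t]$ is
\[
  \sum_\eta c_x(\eta) \mu_t(\eta) \log \frac{\mu_t(\eta^x)}{\mu_t(\eta)} \le \sum_\eta c_x(\eta) \mu_t(\eta^x) \le \max c.
\]
Integrating $\mathcal S'$ over $[0,T]$, we obtain
\[
  \frac{c_*}{2} N^2 \sum_b \int_0^T \| \mu_t^b - \mu_t \|_1^2 \, dt \le N^d ( \log 2 + K T \max c ) \le C K N^d.
\]
The quantity in the lemma is at most $(T N^d)^{-1} \sum_x \int_0^T \| \mu_t^{b+x} - \mu_t \|_1 \, dt$. The Cauchy-Schwarz inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1B}}

The left-hand side in Theorem \ref{thm:1B} equals $T E^{\bar\mu}[r_h(0)^2]$. For a set $S$ of sites, let $\eta_S := \prod_{x \in S} \eta_x$. Every local function is a linear combination of such monomials, and $r_h$ is linear in $h$ and vanishes for constant $h$. We may therefore assume that $h = \eta_A$ with $|A| = n \ge 1$, so that $\tilde h(\a) = \a^n$.

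Let $Y_0, \dots, Y_n$ be independent and uniform on $\La$, and denote by $\mathbf E$ the average over these auxiliary variables. Put $S_0 := A + Y_0$ and $S_1 := \{Y_1, \dots, Y_n\}$. Since $\eta_x^2 = \eta_x$, we have $r_h(0) = \mathbf E[\eta_{S_0} - \eta_{S_1}]$. With $(S_0', S_1')$ an independent copy of $(S_0, S_1)$, it follows that
\begin{equation} \label{square}
  E^{\bar\mu}[r_h(0)^2] = \mathbf E \Big[ \sum_{i,j \in \{0,1\}} (-1)^{i+j} E^{\bar\mu}\big[ \eta_{S_i \cup S_j'} \big] \Big].
\end{equation}
Outside an event of probability at most $C \ell^{-d}$, each of the four sets $S_i \cup S_j'$ has exactly $2n$ points. All these points lie within distance $C\ell$ of the origin.

Let $S$ and $S'$ be two such sets. Pairing the points of $S \setminus S'$ with those of $S' \setminus S$ maps $S$ to $S'$ by at most $2n$ transpositions. A transposition of two sites at graph distance $k$ is a product of $2k-1$ nearest neighbor transpositions. Thus $S$ is mapped to $S'$ by at most $C\ell$ exchanges along bonds. Applying Lemma \ref{l:exch} to each of them gives
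\[
  \big| E^{\bar\mu}[\eta_S] - E^{\bar\mu}[\eta_{S'}] \big| \le C \ell \sqrt K / N.
\]
The four signs in \eqref{square} add up to zero. Hence \eqref{square} is at most $C (\ell^{-d} + \ell \sqrt K / N)$. \qed

\section{Proof of the sharp interface limit}
\label{s:SI}

It suffices to prove that
\begin{equation} \label{upper}
  N^{-d} \sum_x \big( u(t,x) - \chi_{\Ga_t}(x/N) \big)_+ \longrightarrow 0
\end{equation}
uniformly in $u$. Indeed, this section uses only the smoothness of $P$ and $f$ on $[0,1]$, their Lipschitz extensions, \eqref{Ppos}, (BS) and the conditions on $u_0$ and $\Ga_t$. These properties and the value of $\lambda_0$ are unchanged when $u, u_0, P, f$ are replaced by $1-u$, $1-u_0$, $-P(1-\cdot)$, $-f(1-\cdot)$. This replacement turns \eqref{upper} into the bound for the negative part.

We set $\e := K^{-1/2}$ and work with the variable $a = P(\a)$. On $[P(0), P(1)]$ define the smooth functions
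\[
  g := f \circ P^{-1}, \qquad \b := (P^{-1})' > 0,
\]
and let $a_1, a_*, a_2$ be the images of $\a_1, \a_*, \a_2$ under $P$.

\subsection{Preliminaries}

\begin{lem}[Comparison] \label{l:comp}
Let $u, \bar u : [0,T] \times \T_N^d \to \R$ be Lipschitz in time. If $\mathcal L^N u \le \mathcal L^N \bar u$ for almost every time and $u(0) \le \bar u(0)$, then $u \le \bar u$.
\end{lem}

\begin{proof}
The function $\pi := P(u) - P(\bar u)$ has the same sign as $u - \bar u$. We have $\sum_{x : \pi(x) > 0} \De^N \pi(x) \le 0$, because bonds inside $\{\pi > 0\}$ cancel and bonds leaving this set contribute negatively. Hence $\frac{d}{dt} \sum_x (u - \bar u)_+ \le CK \sum_x (u - \bar u)_+$ almost everywhere, and Gronwall's lemma applies.
\end{proof}

\begin{lem}[Profile and corrector] \label{l:profile}
There are smooth functions $q, \theta : \R \to \R$ such that $q' > 0$, $q(-\infty) = a_1$, $q(\infty) = a_2$ and
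\begin{equation} \label{qtheta}
  q'' + g(q) = 0, \qquad \theta'' + g'(q) \theta = (\lambda_0 \b(q) - 1) q'.
\end{equation}
Moreover $|q''| \le C q'$. The function $\theta$ and the first three derivatives of $q$ and $\theta$ decay exponentially at $\pm\infty$.
\end{lem}

\begin{proof}
By (BS), the function $\hat W(a) := \int_a^{a_2} g = W(P^{-1}(a))$ is positive on $(a_1, a_2)$ and has non-degenerate double zeros at both ends. Let $q' = (2 \hat W(q))^{1/2}$ with $q(0) = a_*$. Then $q'' = -g(q)$, and $q'$ is comparable to $\min\{ q - a_1, a_2 - q \}$. This gives all claims on $q$.

Let $J(z) := \int_{-\infty}^z (\lambda_0 \b(q) - 1) (q')^2$. The substitution $\a = P^{-1}(q(z))$ shows that
\[
  J(\infty) = \int_{\a_1}^{\a_2} (\lambda_0 - P'(\a)) \sqrt{2W(\a)} \, d\a = 0,
\]
by the definition of $\lambda_0$. Integrating from either end, we get $|J| \le C \min\{ q - a_1, a_2 - q \}^2 \le C (q')^2$. Now put
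\[
  \theta(z) := q'(z) \int_0^z \frac{J}{(q')^2}.
\]
Since $q''' + g'(q) q' = 0$, we have $\theta'' + g'(q) \theta = J'/q'$, which is the second equation in \eqref{qtheta}. Also $|\theta| + |\theta'| \le C (1 + |z|) q'$. The decay of $\theta''$ and $\theta'''$ follows from the equation.
\end{proof}

\paragraph{The distance function.} Let $\bar\zeta(t,v)$ be the signed distance from $v$ to $\Ga_t$, positive on the $\a_2$ side. In terms of $\bar\zeta$, the flow \eqref{MCF} reads $\partial_t \bar\zeta = \lambda_0 \De \bar\zeta$ on $\Ga_t$. We use the classical fact that a solution starting from a $C^{5+\vartheta}$ hypersurface is of parabolic H\"older class $C^{5+\vartheta, (5+\vartheta)/2}$ up to $t=0$; see \cite{ES,Chen}. Thus, for some $r_* > 0$, the derivatives $\nabla^j \bar\zeta$ ($j \le 5$) and $\nabla^j \partial_t \bar\zeta$ ($j \le 2$) are bounded and continuous on $\{ |\bar\zeta| < 3 r_*, \ 0 \le t \le T \}$.

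Let $\zeta$ be the composition of $\bar\zeta$ with a smooth, odd, non-decreasing function that is the identity on $[0, r_*]$ and constant on $[2r_*, \infty)$. The same derivatives of $\zeta$ are bounded on $[0,T] \times \T^d$, and $|\nabla \zeta| = 1$ where $|\zeta| < r_*$. The function $\partial_t \zeta - \lambda_0 \De \zeta$ is Lipschitz in $v$ and vanishes on $\Ga_t$. So there is a constant $B>0$ such that
\begin{equation} \label{B}
  (\max \b) \, | \partial_t \zeta - \lambda_0 \De \zeta | \le \b_0 B |\zeta|,
  \qquad \text{where } \b_0 := \frac{a_2 - a_*}{a_2 - a_1} \min \b.
\end{equation}

\subsection{The supersolution}

Fix $s_0 > 0$ with $4 s_0 e^{BT} \le r_*$. The constants chosen from here on may depend on $s_0$, but $\b_0$ and $B$ do not.

The set $\{ \zeta(0,\cdot) \le -s_0/2 \}$ is a compact subset of $\{ u_0 < \a_* \}$. We can therefore choose $\bar a_1 \in (a_1, a_*)$ and $\bar a_2 \in (a_2, P(1))$ such that
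\begin{equation} \label{abar}
  P(u_0) < \bar a_1 \ \text{ on } \{ \zeta(0,\cdot) \le -s_0/2 \}, \qquad
  P(u_0) < \bar a_2 \ \text{ on } \T^d.
\end{equation}
Let $M$ be the affine function with $M(a_j) = \bar a_j - a_j$ for $j=1,2$, and put $m := M(q) > 0$. Then $q + m$ is a copy of the profile that runs from $\bar a_1$ to $\bar a_2$. Its derivative is $\frac{\bar a_2 - \bar a_1}{a_2 - a_1} q'$. Hence, for all $p \in [0,1]$,
\begin{equation} \label{slope}
  a_1 \le q + pm \le \bar a_2, \qquad (\min \b) (q' + p m') \ge \b_0 q'.
\end{equation}

\begin{lem} \label{l:FM}
There are $\omega_0, R > 0$ such that for all $p \in [0,1]$, everywhere on $\R$,
\[
  g(q) - g(q + pm) - p m'' \ge p \, (2 \omega_0 - \b_0 R q').
\]
\end{lem}

\begin{proof}
The quotient $\{ g(a) - g(a + p M(a)) \}/p$ extends continuously to $(p,a) \in [0,1] \times [a_1, a_2]$. It is positive at $a = a_j$ for every $p$, since $g'(a_j) < 0$ and $g < 0$ on $(a_j, \bar a_j]$. It is therefore at least some $2\omega_0 > 0$ when $a$ is near $a_1$ or $a_2$. Where $q$ is not near these points, $q'$ is bounded below and the quotient is bounded. Finally, $|m''| \le C |q''| \le C q'$. The inequality follows for large $R$.
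\end{proof}

Let $\omega := \omega_0 / (\max \b \cdot \sup m)$. With dots denoting time derivatives, define $p(t)$ and $s(t)$ by
\[
  p(t) := \max \{ e^{-\omega K t}, \e^{3/2} \}, \qquad
  \dot s = B s + R p / \e, \quad s(0) = s_0.
\]
Since $\e^{-1} \int_0^T p \, dt \le \e/\omega + T \e^{1/2} \to 0$, we have for large $N$
\begin{equation} \label{s}
  0 < s(t) \le 2 s_0 e^{BT} \le r_*/2 \quad \text{on } [0,T].
\end{equation}
Our barrier is $\bar u(t,x) := P^{-1}(U(t, x/N))$, where
\[
  U(t,v) := q(z) + p(t) m(z) + \e \, \theta(z) \De \zeta(t,v), \qquad
  z := \frac{\zeta(t,v) + s(t)}{\e}.
\]
By \eqref{slope}, $U$ takes values in $(P(0), P(1))$ for large $N$.

\begin{lem} \label{l:super}
For large $N$, $\bar u(0,x) \ge u_0(x/N)$ for all $x$, and $\mathcal L^N \bar u \ge 1$ for almost every $t \in [0,T]$.
\end{lem}

\begin{proof}
At time zero, $U = q + m + O(\e)$. This is at least $\bar a_1 - O(\e)$ everywhere, and it tends to $\bar a_2$ uniformly on $\{ \zeta(0,\cdot) \ge -s_0/2 \}$. The first claim follows from \eqref{abar}.

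For the second claim, let $\mathcal E$ denote any term bounded in absolute value by $C(1 + p/\e)$. We use three observations.
\begin{itemize}
\item We have $0 \le \dot s \le C(1 + p/\e)$ and $|U - q| \le C(p + \e)$.
\item The third spatial derivatives of $U$ are $O(\e^{-3})$. Replacing $\De^N$ by $\De$ thus costs $O(\e^{-3}/N)$, which is $O(1)$ because $K \le N^{2/3}$.
\item Where $|\nabla \zeta| \ne 1$ we have $|z| \ge r_*/(2\e)$ by \eqref{s}, so $q''$, $m''$ and $\theta''$ are exponentially small in $1/\e$. Replacing $|\nabla \zeta|^2$ by $1$ thus costs $O(1)$.
\end{itemize}
The chain rule and Taylor's formula now give
\begin{align*}
  \partial_t \bar u = \b(U) \partial_t U
  &= \e^{-1} \b(U) (q' + p m') \dot s + \b(U) \dot p \, m + \e^{-1} \b(q) q' \partial_t \zeta + \mathcal E, \\
  \De^N P(\bar u)
  &= \e^{-2} (q'' + p m'') + \e^{-1} (q' + \theta'') \De \zeta + \mathcal E, \\
  K f(\bar u) = \e^{-2} g(U)
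  &= \e^{-2} g(q + pm) + \e^{-1} g'(q) \theta \De \zeta + \mathcal E.
\end{align*}
Subtracting and using both equations in \eqref{qtheta}, we obtain
\begin{align*}
  \mathcal L^N \bar u
  &= \e^{-1} \b(U) (q' + p m') \dot s + \e^{-1} \b(q) q' (\partial_t \zeta - \lambda_0 \De \zeta) \\
  &\quad + \b(U) \dot p \, m + \e^{-2} \{ g(q) - g(q + pm) - p m'' \} + \mathcal E.
\end{align*}
By \eqref{slope}, the first term is at least $\e^{-1} \b_0 q' \dot s$. For the second we use \eqref{B}, the bound $|\zeta| \le s + \e |z|$ and the boundedness of $|z| q'$, and find that it is at least $-\e^{-1} \b_0 B q' s - C$. The third is at least $-\omega_0 \e^{-2} p$, since $\dot p \ge -\omega \e^{-2} p$. The fourth is bounded below by Lemma \ref{l:FM}. Altogether,
\[
  \mathcal L^N \bar u
  \ge \e^{-1} \b_0 q' \big( \dot s - Bs - Rp/\e \big) + \omega_0 \e^{-2} p - C (1 + p/\e).
\]
The first bracket vanishes by the definition of $s$. Since $p \ge \e^{3/2}$, the rest is at least $(\omega_0 - C\e) \e^{-1/2} - C$ for small $\e$, which exceeds $1$ for large $N$.
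\end{proof}

\subsection{Proof of Theorem \ref{thm:SI}}

Lemmas \ref{l:comp} and \ref{l:super} give $u \le \bar u$ for large $N$, and $\bar u$ does not depend on $u$. Fix $t \in (0,T]$, so that $p(t) \to 0$. Then $U \le a_2 + o(1)$ on $\T^d$. By \eqref{s}, $U \le a_1 + o(1)$ on $\{ \zeta(t,\cdot) \le -3 s_0 e^{BT} \}$. Both bounds are uniform in $v$.

The limit superior of the left-hand side of \eqref{upper} is therefore at most the volume of $\{ |\zeta(t,\cdot)| \le 3 s_0 e^{BT} \}$. Since $B$ does not depend on $s_0$, this volume vanishes as $s_0 \to 0$. \qed

\bigskip
This completes the proof of Theorem \ref{thm:main}.

\section{Power-law growth of $K$}
\label{s:power}

The restriction $K \le \delta \log N$ came only from Gronwall's lemma in Section \ref{s:H}. It can be avoided by steering $u^N$ towards the particle system with a small force.

\begin{thm} \label{thm:power}
Let $0 < \gamma < \min\{\epsilon_0, 1\}/(d+7)$. The conclusion \eqref{limit} of Theorem \ref{thm:main} holds whenever $K \to \infty$ and $K \le N^\gamma$.
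\end{thm}

\begin{proof}
Let $C_1$ be as in Lemma \ref{l:drift}, and let $\Pi$ be the spectral projection of $-\De^N$ onto $[0, K \sqrt{C_1/c_*}]$. Then
\begin{equation} \label{high}
  C_1 K^2 \| (I - \Pi) G w \|^2 \le c_* \|w\|^2.
\end{equation}
Redefine $u^N$ as the solution, with the same initial value, of the random equation
\[
  \mathcal L^N u^N = F, \qquad F := \tfrac12 C_1 K^2 \, \Pi G w, \qquad w = \rho - u^N,
\]
where $\rho$ is the block average of $\eta^N(t)$. This system is globally Lipschitz. So $u^N$ is adapted and Lipschitz in time, and for fixed $N$ it is bounded by a deterministic constant.

We have $2 \ip{Gw}{F} = C_1 K^2 \|\Pi G w\|^2$. Lemma \ref{l:drift} and \eqref{high} therefore give
\[
  L_N \Phi - 2 \ip{Gw}{\partial_t u^N} \le \mathcal R.
\]
By Dynkin's formula, $0 \le \Phi(t) \le \Phi(0) + \int_0^t \mathcal R + \mathcal M_t$ for a mean zero martingale $\mathcal M$. The right-hand side is a non-negative submartingale. Doob's maximal inequality and \eqref{errors} yield, for all $\lambda > 0$,
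\[
  \mathbb P \Big( \sup_{t \le T} \Phi(t) \ge \lambda \Big) \le C \sqrt K N^{-\epsilon_1} / \lambda.
\]
By the choice of $\gamma$, it follows that $K^{3 + d/2} \sup_{t \le T} \Phi(t) \to 0$ in probability.

The orthonormal eigenfunctions $e^{2\pi i k \cdot x/N}$ of $-\De^N$, where $k \in \Z^d \cap (-N/2, N/2]^d$, have modulus one and eigenvalues at least $16 |k|^2$. So $F$ is a combination of at most $C K^{d/2}$ of them, and
\[
  \max_x |F(x)|^2 \le C K^{d/2} \|F\|^2 \le C K^{4 + d/2} \|Gw\|^2 \le C K^{3 + d/2} \Phi.
\]
With probability tending to one, $|F| \le 1$ on $[0,T] \times \T_N^d$, and on this event Theorem \ref{thm:SI} applies to $u^N$. Since also $K \Phi(t) \to 0$ in probability, \eqref{limit} follows from \eqref{split}.
\end{proof}

\end{document}
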